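# Non-perturbative Constraints on Kaniadakis Cosmology from Starobinsky Inflation and Residual Vacuum Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cosmology obtained by assigning Kaniadakis entropy to the apparent horizon. We keep all orders in the deformation parameter $\kappa$ and let it vary arbitrarily after inflation. Such running has been proposed to reconcile inflationary limits near $10^{-12}$ with late-time limits near $10^{-123}$. We show that the first law and the null energy condition turn an early Kaniadakis correction into a positive vacuum energy, which no later running can remove. If the integration constant $\Lambda$ is non-negative during inflation, as in existing analyses, then $\kappa\le\sqrt{3\Omega_{\rm DE}}\,GH_0H_{\rm inf}/\pi$ for every inflaton potential, and this inequality is optimal. For the Starobinsky potential with $M=10^{-5}M_{\rm Pl}$ it gives $\kappa\le3.9\times10^{-68}$, which improves the existing limit $9.6\times10^{-13}$ by 55 orders of magnitude. Requiring only that inflation end gives a second bound, $\kappa\le9.5\times10^{-14}$ at the same $M$, valid for every $\Lambda$. We also bound the imprint of a decreasing $\kappa$ on primordial gravitational waves.

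## I. Introduction

The $\Lambda$CDM model, preceded by inflation, describes the main cosmological observations well [1], but it does not explain the origin of either phase of accelerated expansion. One route beyond it starts from the thermodynamics of spacetime [2]. The first law at the apparent horizon yields the Friedmann equations when the entropy obeys the area law [3], so any other entropy defines a modified cosmology.

Kaniadakis entropy is a natural candidate because it arises in relativistic statistical mechanics [4]. Its Friedmann equations were derived in Ref. [5], and low-redshift data restrict its parameter $\kappa$ to about $10^{-123}$ or less [6].

The limits from inflation are much weaker. For power-law potentials, Ref. [7] found $\kappa\lesssim10^{-12}$–$10^{-11}$. Benkrane and Luciano [8] considered the Starobinsky potential [9] with mass scale $M=10^{-5}M_{\rm Pl}$, and obtained from the scalar tilt

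$$\kappa\lesssim9.6\times10^{-13}.\tag{1.1}$$

Ref. [10] reports estimates of order $10^{-13}$ and $10^{-23}$ for two other potentials. All three studies work to first order in $\kappa^2$ and drop the integration constant $\Lambda$ during inflation.

To account for the gap between early and late limits, Refs. [7, 8] suggest that $\kappa$ decreases as the Universe expands. Late-time limits on $\kappa$ would then not apply to its inflationary value. Running entropic parameters have been studied for Tsallis [11] and Barrow [12] entropies. In particular, Di Gennaro and Ong [12] observed that the running produces an effective cosmological term. The idea that a cosmological constant can record the past history of the Universe also appears in unimodular gravity [13].

In this work we identify a quantity that is non-decreasing for every history $\kappa(t)$. It gives an optimal bound on the inflationary value of $\kappa$ in terms of the present dark-energy density. We then derive a second bound from the exact inflaton dynamics, which covers negative $\Lambda$ as well. Neither derivation uses an expansion in $\kappa$, the slow-roll approximation, or a theory of perturbations. The last point matters because the perturbation equations of the model have not been derived [8, 10].

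Section II sets up the model and derives the general bound. Section III applies it to primordial gravitational waves (PGWs), and Sec. IV to Starobinsky inflation. Section V contains our conclusions, and two appendices supply the supporting calculations. We set $\hbar=c=k_B=1$ and $M_{\rm Pl}^{-2}=8\pi G$.

## II. Foundations of Kaniadakis Cosmology with a Running Parameter

Kaniadakis statistics replaces the logarithm in the Boltzmann–Gibbs entropy by $\ln_\kappa x=(x^\kappa-x^{-\kappa})/2\kappa$. For a horizon of area $A$ with $e^{s}$ equally probable states, where $s=A/4G$, this gives [5]

$$S=\frac{\sinh\beta}{\kappa},\qquad\beta\equiv\kappa s.\tag{2.1}$$

Since $S$ is even in $\kappa$, we take $\kappa\ge0$. The property we shall use most is that $S$ never falls below the area law:

$$\sigma\equiv\frac sS=\frac{\beta}{\sinh\beta}\le1.\tag{2.2}$$

### A. The first law at the apparent horizon

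Consider a flat, expanding Friedmann–Robertson–Walker Universe. Its total matter content, including the inflaton, is assumed to satisfy

$$\dot\rho=-3H(\rho+p),\qquad\rho+p\ge0,\qquad\rho\ge0.\tag{2.3}$$

These conditions hold for radiation, dust and canonical scalars with non-negative potentials. They allow energy exchange between components, as in reheating.

The apparent horizon has radius $1/H$ and temperature $T_h=H/2\pi$, so

$$s=\frac{\pi}{GH^2},\qquad\beta=\frac{8\pi^2\kappa M_{\rm Pl}^2}{H^2},\qquad\rho_c\equiv\frac{3H^2}{8\pi G}=\frac{3}{8G^2s}.\tag{2.4}$$

The first law reads $T_h\dot S=A(\rho+p)$ [3]. Combining it with Eq. (2.3) gives

$$\dot S=-\frac{8G^2}{3}\,s^2\dot\rho.\tag{2.5}$$

For constant $\kappa$ we have $\dot S=\dot s\cosh\beta$, and Eq. (2.5) yields the known equations [5, 8]

$$\dot H\cosh\beta=-4\pi G(\rho+p),\tag{2.6}$$

$$\rho+\frac{\Lambda}{8\pi G}=\rho_cF(\beta),\qquad F(\beta)\equiv\cosh\beta-\beta\,\mathrm{Shi}\,\beta.\tag{2.7}$$

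Here $\mathrm{Shi}\,\beta=\int_0^\beta(\sinh x/x)\,dx$, and $\Lambda$ is an integration constant.

We now allow $\kappa(t)$ to be any continuous, piecewise smooth function. The dynamics is still defined by Eq. (2.5), with $\dot S$ the total derivative, as in Ref. [12]. An alternative prescription is treated in Sec. II C.

### B. Residual vacuum energy

Define

$$\rho_{\rm res}\equiv\frac{3}{8G^2S}-\rho=\sigma\rho_c-\rho.\tag{2.8}$$

When $\kappa=0$, this is the vacuum energy density in the ordinary Friedmann equation. For general $\kappa(t)$, Eq. (2.5) implies

$$\frac{d}{dt}\left(\frac{3}{8G^2S}\right)=-\frac{3\dot S}{8G^2S^2}=\sigma^2\dot\rho.$$

Therefore

$$\dot\rho_{\rm res}=3H(\rho+p)(1-\sigma^2)\ge0.\tag{2.9}$$

Whenever expansion lowers the matter density by some amount, a fraction $1-\sigma^2$ of that amount is added to $\rho_{\rm res}$. The rate $\dot\kappa$ does not appear in Eq. (2.9). Switching off $\kappa$ stops the accumulation but does not reverse it.

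The effective dark-energy density is

$$\rho_{\rm DE}\equiv\rho_c-\rho=\rho_{\rm res}+(1-\sigma)\rho_c\ge\rho_{\rm res}.\tag{2.10}$$

Let $t_1$ be an instant at which Eq. (2.7) holds with parameters $\kappa_1$ and $\Lambda$. In Appendix A we prove that, for all $\beta$,

$$F(\beta)\le1-\frac{\beta^2}{2},\qquad\sigma\ge1-\frac{\beta^2}{6}.\tag{2.11}$$

Substituting Eq. (2.7) into Eq. (2.8) then gives

$$8\pi G\rho_{\rm res}(t_1)=\Lambda+3H_1^2\left[\sigma_1-F(\beta_1)\right]\ge\Lambda+\beta_1^2H_1^2.\tag{2.12}$$

By Eqs. (2.9), (2.10) and $\rho\ge0$, at every later time

$$\Lambda+\frac{\pi^2\kappa_1^2}{G^2H_1^2}\le8\pi G\rho_{\rm DE}(t)\le3H^2(t).\tag{2.13}$$

Evaluating this today, with $\Omega_{\rm DE}=\rho_{{\rm DE},0}/\rho_{c,0}\le1$, we obtain the general bound

$$\boxed{\;\kappa_1\le\frac{G}{\pi}\,H_1\sqrt{3\Omega_{\rm DE}H_0^2-\Lambda}\;}\tag{2.14}$$

It holds for every matter content obeying Eq. (2.3), and for every later history of $\kappa$, monotonic or not.

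For $\Lambda=0$ and $H_1\gg H_0$, Eq. (2.14) is optimal up to a relative correction of order $H_0^2/H_1^2$. Appendix B constructs histories that approach equality and then follow $\Lambda$CDM exactly.

### C. Scope of the bound

*Truncated entropy.* Refs. [7, 10] use $S=s(1+\beta^2/6)$. In that case $F=1-\beta^2/2$ and $1-\beta^2/6\le\sigma\le1$. Equation (2.14) therefore holds unchanged.

*Omitting the $\dot\kappa$ term.* One could instead impose Eq. (2.6) with a time-dependent $\kappa$. Then $\dot\rho_c=\dot\rho/\cosh\beta$, so

$$\dot\rho_{\rm DE}=3H(\rho+p)\left(1-\frac1{\cosh\beta}\right)\ge0.\tag{2.15}$$

Equations (2.7) and (2.11) give $8\pi G\rho_{\rm DE}(t_1)\ge\Lambda+\frac32\beta_1^2H_1^2$. The resulting bound is stronger than Eq. (2.14) by a factor $\sqrt{2/3}$.

*Inserting $\kappa(t)$ into Eq. (2.7) at fixed $\Lambda$.* This is incompatible with the first law for conserved matter. To see why, let Eq. (2.7) define a function $\Lambda(t)$. We have

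$$\partial_s\frac Fs=-\frac{\cosh\beta}{s^2},\qquad\partial_\kappa\frac Fs=-\mathrm{Shi}\,\beta,\qquad\partial_\kappa S=s^2\frac{d}{d\beta}\frac{\sinh\beta}{\beta}.$$

On differentiating Eq. (2.7) and using Eq. (2.5), the terms in $\dot s$ cancel and

$$\dot\Lambda=-\frac{3\pi}{G}\,g(\beta)\,\dot\kappa,\qquad g(\beta)\equiv\mathrm{Shi}\,\beta-\frac{d}{d\beta}\frac{\sinh\beta}{\beta}.\tag{2.16}$$

Appendix A shows that $g>0$ for $\beta>0$. Lowering $\kappa$ thus necessarily raises $\Lambda$.

## III. PGW Spectrum with a Running Parameter

Ref. [8] computed the PGW spectrum for constant $\kappa\ll10^{-123}$. A running parameter might seem to allow a larger signal, since high-frequency modes re-enter the horizon early. We examine this for the scenario proposed there, in which $\Lambda\ge0$ during inflation and $\dot\kappa\le0$ afterwards.

### A. Expansion history

By Eq. (2.16), $\Lambda(t)$ remains non-negative. Equation (2.14) then applies at every epoch up to the present:

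$$\kappa(t)\le\frac{\sqrt{3\Omega_{\rm DE}}\,G}{\pi}\,H_0H(t).\tag{3.1}$$

For all numerical values we use only $\Omega_{\rm DE}\le1$ and

$$H_0\le75\ {\rm km\,s^{-1}Mpc^{-1}}\simeq6.57\times10^{-61}M_{\rm Pl}.\tag{3.2}$$

For example, at the onset of nucleosynthesis, where $H\simeq1\,{\rm s}^{-1}$, Eq. (3.1) gives $\kappa\le3.9\times10^{-105}$.

Equation (2.12) also gives $\rho_{\rm res}\ge\rho_c\beta^2/3$ at each epoch. With Eq. (2.11), this implies $(1-\sigma)\rho_c\le\rho_{\rm res}/2$. Equations (2.9) and (2.10) then yield

$$0\le\rho_{\rm DE}(t)\le\tfrac32\rho_{\rm res}(t)\le\tfrac32\rho_{{\rm DE},0}.\tag{3.3}$$

The entropic contribution to $H^2$ therefore never exceeds $\frac32H_0^2$, at any time between inflation and today.

### B. Relic abundance

As in Ref. [8], we keep the standard tensor wave equation and use the horizon-crossing expression [14, 15]

$$\Omega_{\rm GW}(k)=\frac{\mathcal P_T(k)}{24}\,\frac{k^2a_{\rm hc}^2}{a_0^4H_0^2},\qquad k=a_{\rm hc}H_{\rm hc}.\tag{3.4}$$

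We compare with general relativity (GR) at the same $\rho(a)$, $H_0$ and primordial spectrum $\mathcal P_T$. We consider modes that re-enter in an era with $p\ge0$.

Let $\delta=3H_0^2/(2H_{\rm hc}^2)$, where $H_{\rm hc}$ is the smaller of the two crossing rates. Equation (3.3) holds in both theories, so in both

$$(1-\delta)k^2\le\frac{8\pi G}{3}a_{\rm hc}^2\rho(a_{\rm hc})\le k^2.$$

Define $\bar a$ by $(8\pi G/3)\bar a^2\rho(\bar a)=k^2$. Since $a^3\rho$ is non-increasing, it follows that $\bar a\le a_{\rm hc}\le\bar a/(1-\delta)$. Hence

$$(1-\delta)^2\le\frac{\Omega_{\rm GW}}{\Omega_{\rm GW}^{\rm GR}}\le(1-\delta)^{-2}.\tag{3.5}$$

Modes with frequencies above $10^{-11}\,$Hz re-enter at $H_{\rm hc}>0.1\,{\rm s}^{-1}$. For them, Eq. (3.5) limits the fractional change of the spectrum to less than $2\times10^{-33}$. Within the approximation (3.4), no decreasing $\kappa(t)$ leaves an observable signal in pulsar timing arrays or interferometers.

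## IV. Starobinsky Inflation in Kaniadakis Cosmology

We now take a canonical inflaton obeying $\ddot\phi+3H\dot\phi+V'=0$, with

$$V(\phi)=\frac34M^2M_{\rm Pl}^2(1-y)^2,\qquad y\equiv e^{-\sqrt{2/3}\,\phi/M_{\rm Pl}}.\tag{4.1}$$

As in Ref. [8], $\kappa$ is constant until inflation ends. We leave $\Lambda$ arbitrary. Equation (2.6) gives exactly

$$\epsilon\equiv-\frac{\dot H}{H^2}=\frac{\dot\phi^2}{2M_{\rm Pl}^2H^2\cosh\beta}.\tag{4.2}$$

For $\phi\ge0$, the slope $V'\propto y(1-y)$ is non-negative and is largest at $y=1/2$. Its maximum is

$$W=\sqrt{\frac3{32}}\,M^2M_{\rm Pl}.\tag{4.3}$$

We assume that at one instant $t_*$, such as horizon exit, $\phi>0$, $\epsilon<1$ and $3H|\dot\phi|\le W$. Slow roll on the plateau satisfies this by a wide margin, since there $3H|\dot\phi|\simeq V'\ll W$. Let $t_e$ be the first later time at which $\epsilon=1$.

### A. The end of inflation

We first show that inflation must end before the field passes through the minimum. Consider

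$$h\equiv\rho-M_{\rm Pl}^2H^2\cosh\beta,$$

which Eq. (2.7) makes a function of $H^2$ alone. Since $d\rho/dH^2=3M_{\rm Pl}^2\cosh\beta$ and $d\beta/dH^2=-\beta/H^2$,

$$\frac{dh}{dH^2}=M_{\rm Pl}^2\left(2\cosh\beta+\beta\sinh\beta\right)>0.\tag{4.4}$$

Because $\dot H\le0$, the function $h$ is non-increasing in time.

Suppose that $\phi$ reaches zero while $\epsilon<1$. At that moment $\rho=\dot\phi^2/2$, so Eq. (4.2) gives $h<0$. Then $h$ stays negative, and $V\ge0$ implies

$$\epsilon\le\frac{\rho}{M_{\rm Pl}^2H^2\cosh\beta}<1\tag{4.5}$$

at all later times. Inflation would never end. Hence $\phi\ge0$ and $|V'|\le W$ throughout $[t_*,t_e]$.

Next we bound the velocity. For $u\equiv3H\dot\phi$, the field equation becomes $\dot u=-(3+\epsilon)Hu-3HV'$. Since $\epsilon\ge0$,

$$\frac12\frac{d(u^2)}{dt}\le-3H|u|\left(|u|-W\right).\tag{4.6}$$

The right side is negative whenever $|u|>W$. The initial inequality $|u|\le W$ therefore persists until $t_e$.

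At $t_e$, Eq. (4.2) gives $u^2=18M_{\rm Pl}^2H_e^4\cosh\beta_e$. Using Eq. (4.3), we conclude that

$$H_e^4\cosh\beta_e\le\frac{M^4}{192}.\tag{4.7}$$

### B. Bounds on the Kaniadakis parameter

Equation (4.7) has two consequences. The first is $H_e\le192^{-1/4}M<0.269\,M$, which can be inserted into Eq. (2.14) with $t_1=t_e$.

The second follows from $8\pi^2\kappa M_{\rm Pl}^2=\beta_eH_e^2$:

$$\left(8\pi^2\kappa M_{\rm Pl}^2\right)^2\le\frac{\beta_e^2}{\cosh\beta_e}\,\frac{M^4}{192}.\tag{4.8}$$

The function $\beta^2/\cosh\beta$ has its maximum where $\beta\tanh\beta=2$. This occurs at $\beta\simeq2.065$, and the maximum is below $1.065$. Combining the two consequences gives our main result:

$$\boxed{\;\kappa\le\frac{1}{8\pi^2M_{\rm Pl}^2}\min\left\{0.269\,M\sqrt{3\Omega_{\rm DE}H_0^2-\Lambda},\;\;0.0745\,M^2\right\}\;}\tag{4.9}$$

For $\Lambda\ge0$, which includes the setting of Ref. [8], the first entry and Eq. (3.2) give

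$$\kappa\le3.9\times10^{-68}\left(\frac{M}{10^{-5}M_{\rm Pl}}\right).\tag{4.10}$$

This is smaller than Eq. (1.1) by a factor of about $2.5\times10^{55}$, whatever $\kappa$ does after inflation. Most of the gain needs no late-time physics. Requiring only that $H$ fall to $1\,{\rm s}^{-1}$ in Eq. (2.13) already gives $\kappa\le1.6\times10^{-50}$ for $M=10^{-5}M_{\rm Pl}$.

The second entry uses the inflationary epoch alone and holds for every $\Lambda$:

$$\kappa\le9.5\times10^{-14}\left(\frac{M}{10^{-5}M_{\rm Pl}}\right)^2.\tag{4.11}$$

For $\Lambda\ge0$ this can be tightened slightly. Equations (2.7) and (4.2) require $3F(\beta_e)\ge\cosh\beta_e$. For $\beta\ge1$ we have $3F\le3/2<\cosh\beta$, so $\beta_e<1$. Equation (4.8) then holds with $\beta_e^2/\cosh\beta_e<1/\cosh1$, and the coefficient in Eq. (4.11) becomes $7.4\times10^{-14}$.

Table I collects these results.

**Table I.** Upper limits on the inflationary value of $\kappa$ for $M=10^{-5}M_{\rm Pl}$. In the last two rows, $\kappa$ may run arbitrarily after inflation ends.

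| Requirement | Integration constant | Limit |
|---|---|---|
| Scalar tilt, first order in $\kappa^2$ [8] | $\Lambda=0$ | $9.6\times10^{-13}$ |
| Inflation ends | any $\Lambda$ | $9.5\times10^{-14}$ |
| Inflation ends | $\Lambda\ge0$ | $7.4\times10^{-14}$ |
| $H$ later reaches $1\,{\rm s}^{-1}$ | $\Lambda\ge0$ | $1.6\times10^{-50}$ |
| $H$ later reaches $H_0$ | $\Lambda\ge0$ | $3.9\times10^{-68}$ |

The dependence on $\Lambda$ cannot be removed from Eq. (2.14). As Appendix B shows, a negative $\Lambda$ can be tuned to cancel the residual vacuum energy. For $\kappa=10^{-14}$ and $M=10^{-5}M_{\rm Pl}$, Eq. (4.9) requires $-\Lambda>10^{107}H_0^2$, with a cancellation to an accuracy of order $H_0^2$. This tuning resembles the usual cosmological constant problem, and we do not exclude it. It can also change the relation between $M$ and the scalar amplitude, so in that case Eq. (4.11) should be read as a bound on $\kappa/M^2$.

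A limit independent of both $\Lambda$ and $V$ follows if $\kappa$ stays constant into a decelerating radiation era. There Eq. (2.6) and $\epsilon\ge1$ give $2\rho/3\ge M_{\rm Pl}^2H^2\cosh\beta$. Since $\cosh\beta/\beta>3/2$ and $\rho=\pi^2g_*T^4/30$,

$$\kappa\le\frac{g_*T^4}{540\,M_{\rm Pl}^4}.\tag{4.12}$$

This is below $6\times10^{-35}$ for $T=10^{10}\,$GeV and $g_*=106.75$.

### C. Comparison with earlier constraints

The corrections to the tilt, its running and the tensor-to-scalar ratio in Ref. [8] are proportional to $K=\pi^2\kappa^2/(G^2M^4)$. At the limit (1.1) one has $K\simeq0.57$. The formula $r\simeq12(1-8K)/N^2$ of that work, with $N$ the number of e-folds, is then negative. The limit thus lies outside the range of the first-order expansion, and Eq. (4.11) shows that inflation does not end there. Under Eq. (4.10), instead, $K<10^{-111}$ and all three corrections are negligible.

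The bound (2.14) does not depend on the potential. With the standard normalization $\mathcal P_T=2H^2/(\pi^2M_{\rm Pl}^2)$, the values $A_s\simeq2.1\times10^{-9}$ [1] and $r<0.036$ [16] imply $H\lesssim1.93\times10^{-5}M_{\rm Pl}$. For $\Lambda\ge0$ and any potential, therefore,

$$\kappa\lesssim2.8\times10^{-67}.\tag{4.13}$$

Assuming only $H\le M_{\rm Pl}$ still gives $\kappa\le1.5\times10^{-62}$. This supersedes the limits of Ref. [7]. It also excludes the estimates $10^{-13}$ and $10^{-23}$ of Ref. [10] within the $\Lambda=0$ equations used there. The estimate $\kappa\sim10^{-17}$ of Ref. [17] refers to a different model, based on a rescaled energy-momentum tensor, which our argument does not cover.

If $\kappa$ is constant throughout cosmic history, the late-time limits [6] remain stronger than Eq. (4.10). Our bound concerns the inflationary value when running is allowed, which those limits do not constrain.

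## V. Conclusions and Outlook

We have shown that a Kaniadakis correction in the early Universe leaves a permanent vacuum energy. The derivation uses only the first law, matter conservation, the null energy condition and the fact that the entropy is not below the area law. It leads to the optimal bound (2.14), valid to all orders in $\kappa$ and for arbitrary running.

For Starobinsky inflation with $\Lambda\ge0$ and $M=10^{-5}M_{\rm Pl}$, the limit on $\kappa$ improves from $9.6\times10^{-13}$ to $3.9\times10^{-68}$. Running alone therefore cannot connect an observable inflationary correction to the present Universe. A decreasing $\kappa$ also leaves the PGW spectrum in the detector bands effectively unchanged.

The remaining possibility within the model is a large negative $\Lambda$, tuned against the residual vacuum energy. Even then, the end of inflation gives a limit ten times stronger than the previous one at the same $M$. Predictions in that regime will require perturbation equations derived from an action. It would also be useful to learn whether irreversible entropy production at the horizon, which modifies Eq. (2.5), can relax the bound.

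## Appendix A: Inequalities for the entropy functions

The Taylor series of $\cosh\beta$ and $\mathrm{Shi}\,\beta$ give

$$F(\beta)=1-\sum_{n\ge1}\frac{\beta^{2n}}{(2n-1)(2n)!}\le1-\frac{\beta^2}{2}.\tag{A1}$$

Similarly,

$$\left(1-\frac{\beta^2}{6}\right)\frac{\sinh\beta}{\beta}=1+\sum_{n\ge1}\frac{\beta^{2n}}{(2n+1)!}\left[1-\frac{2n(2n+1)}{6}\right]\le1,\tag{A2}$$

because every bracket is non-positive. This proves Eq. (2.11). For small $\beta$ the two inequalities are tight, and $\sigma-F=\beta^2/3+O(\beta^4)$.

Finally, for $\beta>0$,

$$g(\beta)=\sum_{n\ge0}\frac{\beta^{2n+1}}{(2n+1)!}\left(\frac1{2n+1}-\frac1{2n+3}\right)>0.\tag{A3}$$

## Appendix B: Optimality of the general bound

Take data at $t_1$ with $\beta_1>0$, $\rho_1>0$ and $R_1\equiv\rho_{\rm res}(t_1)\ge0$. Let $\chi(x)$ be smooth and non-increasing, with $\chi(0)=1$ and $\chi(x)=0$ for $x\ge1$. For $0<\Delta<\rho_1$ and $\rho\le\rho_1$, define

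$$\beta(\rho)=\beta_1\,\chi\!\left(\frac{\rho_1-\rho}{\Delta}\right),\qquad R(\rho)=R_1+\int_\rho^{\rho_1}(1-\sigma^2)\,d\rho',\tag{B1}$$

where $\sigma=\beta/\sinh\beta$. Then set

$$S=\frac{3}{8G^2(\rho+R)},\qquad s=\sigma S,\qquad\kappa=\frac{\sinh\beta}{S}.\tag{B2}$$

These functions match the data at $t_1$ and satisfy Eq. (2.1). Since $d(\rho+R)/d\rho=\sigma^2$, they also satisfy $dS/d\rho=-(8G^2/3)s^2$, which is Eq. (2.5). The matter equations with $H^2=\pi/(Gs)$ determine the time dependence. As $\rho$ falls, $S$ grows and $\beta$ does not, so $\kappa$ is non-increasing.

Once $\rho\le\rho_1-\Delta$, we have $\kappa=0$. The evolution is then that of GR with vacuum energy density

$$R_1+c\,\Delta,\qquad c=\int_0^1\left[1-\sigma^2\big(\beta_1\chi(x)\big)\right]dx>0.\tag{B3}$$

Varying $\Delta$ produces every value between $R_1$ and $R_1+c\rho_1$.

Now take $\Lambda=0$, and let $\kappa_1$ be $1-\varepsilon$ times the right side of Eq. (2.14), with $H_0^2/H_1^2\ll\varepsilon\ll1$. Equation (2.12) and Appendix A give

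$$R_1=(1-\varepsilon)^2\rho_{{\rm DE},0}\left[1+O(H_0^2/H_1^2)\right].\tag{B4}$$

Moreover, $c\rho_1$ is of order $\beta_1^2\rho_1$, and hence of order $\rho_{{\rm DE},0}$. A choice of $\Delta$ of order $\varepsilon\rho_1$ therefore yields exactly $\Lambda$CDM with the observed dark-energy density. The coefficient in Eq. (2.14) cannot be lowered.

The same construction works for larger $\kappa_1$, provided $\sigma_1\rho_c(t_1)>\rho_{{\rm DE},0}$. One chooses the negative $\Lambda$ that places $R_1$ just below $\rho_{{\rm DE},0}$. This is the tuned case discussed in Sec. IV B.
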